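\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ihat}{\widehat I}
\newcommand{\Omegabf}{\boldsymbol{\Omega}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of well-posedness and of finite volume convergence\\
for conservation laws on spacetimes with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider scalar conservation laws defined by a flux field of closed $n$-forms on an $(n+1)$-manifold foliated by compact slices with boundary. Giesselmann and LeFloch established the convergence of the finite volume method in this setting, together with existence, uniqueness, traces and contraction for entropy solutions. We give a short, self-contained proof of these results. Uniqueness of measure-valued solutions, strong traces and contraction all follow from Stokes' formula for one family of smooth $n$-forms. The stability and the entropy consistency of the scheme follow from one inequality in each cell. The proof uses no doubling of variables and no numerical entropy fluxes, and it requires less of the triangulation.
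\end{abstract}

%=====================================================================
\section{Introduction}

A scalar conservation law on an oriented $(n+1)$-manifold $M$ can be written, without reference to a metric, as
\begin{equation}\label{claw}
d\big(\omega(u)\big)=0,\qquad u:M\to\RR,
\end{equation}
where $\omega$ is a given family of $n$-forms. LeFloch and Okutmustur \cite{LO} developed this point of view, following work on Riemannian manifolds \cite{ABL,BL}. Giesselmann and LeFloch \cite{GL} allowed the time slices to have a boundary. They proved that the finite volume method converges and that the boundary value problem is well posed. Our purpose is to give a simpler proof of their Theorems 3.5, 3.6 and 5.6, which appear below as Theorems \ref{main}, \ref{mv} and \ref{conv}.

The usual argument has three separate parts. First, discrete entropy inequalities and a weak BV estimate produce a measure-valued solution \cite{CCL,EGH,Vovelle}. In \cite{GL} this is done with a convex decomposition and numerical entropy fluxes, and in \cite{DV} with a kinetic form of the scheme. Second, the measure-valued solution is shown to be a function. This is done by doubling of variables \cite{Kruzkov,DiPerna,Szepessy,Otto,Vovelle} or through the kinetic formulation \cite{LPT,Perthame}, which was extended to boundary value problems by Imbert and Vovelle \cite{IV} and, on manifolds, by Panov \cite{Panov}. In \cite{GL} the proof of this part is omitted. Third, strong traces are constructed, by blow-up \cite{Vasseur,PanovTr} or by another doubling argument \cite{CG}.

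We obtain the second and third parts together. The distribution function of a measure-valued solution is smoothed once, on all of $M$. From two such smoothings we build smooth $n$-forms $W_{jk}$ with $dW_{jk}\le o(1)$. Integration over $M$ gives uniqueness, and integration between two hypersurfaces gives contraction. Integration below one spacelike hypersurface shows that the smoothings form a Cauchy sequence on it, which gives the trace. No boundary defect measure and no trace theorem is needed.

For the first part, we treat spacelike, vertical and boundary faces alike. To each face we attach the expression that occurs in the boundary condition of Dubois and LeFloch \cite{DL}. One inequality in each cell then yields the maximum principle, the weak BV estimate and all entropy inequalities, including the boundary term.

Several ingredients are borrowed. The product $f(1-g)$ of distribution functions is the standard tool of kinetic uniqueness proofs, which go back to Perthame \cite{Perthame}. Inward mollification and weak boundary values of $f$ are used in \cite{IV}; this paper and \cite{Panov} are the closest to our Section~\ref{sec:wp}. The commutator estimate, and the idea of reading traces off a smooth approximating sequence, come from Friedrichs' linear theory \cite{Friedrichs}. The formula for the dissipation along a face is Osher's \cite{Osher}. The intermediate states of Section~\ref{sec:fv} are a variant of those in \cite{Tadmor,CCL}; see also \cite{MP}. Our contribution is the way these are combined. We quote only the existence of Young measures and of smooth triangulations.

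Three points that are implicit in \cite{GL} are made explicit here: the direction in which one hypersurface lies in the future of another, a bound on the area of the faces, and a bound on the numerical fluxes along the boundary. Each is used in the proofs in \cite{GL}, and the Appendix shows that the statements fail without them. Several other conditions on the triangulation turn out to be unnecessary (Remark~\ref{rem:mesh}).

Section~\ref{sec:def} contains the definitions. Section~\ref{sec:wp} states the well-posedness theorems and proves everything in them except existence. Section~\ref{sec:fv} describes the scheme and its local estimate. Section~\ref{sec:conv} proves convergence and deduces existence.

%=====================================================================
\section{Conservation laws on a foliated spacetime}\label{sec:def}

\subsection{Flux fields and spacelike hypersurfaces}

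As in \cite{GL}, the spacetime is an oriented manifold $M=[0,T]\times N$, where $N$ is a smooth compact $n$-manifold with boundary. We write $\Hcal_t=\{t\}\times N$ and $\del^0M=[0,T]\times\del N$, so that $\del M=\Hcal_0\cup\Hcal_T\cup\del^0M$. Boundaries carry the orientation of Stokes' formula, and $i^*$ denotes the pull-back to a hypersurface. We fix a Riemannian metric on $M$, only to measure sizes.

The flux field $\omega(\xi)$ is an $n$-form on $M$, smooth in $(x,\xi)\in M\times\RR$. It grows at most linearly, that is, $a(\xi):=\del_u\omega(\xi)$ is bounded. Throughout we assume
\begin{equation}\label{standing}
(d\omega)(\xi)=0,\qquad dt\wedge a(\xi)>0,\qquad \xi\in\RR .
\end{equation}
The first condition is geometry compatibility. A hypersurface is \emph{spacelike} if $i^*a(\xi)$ never vanishes on it, and it is then oriented by $i^*a>0$. A part of the boundary of a region is \emph{outflow} if $i^*a>0$ for the boundary orientation, and \emph{inflow} if $i^*a<0$. Thus the second condition says that the slices are spacelike and that $\Hcal_0$ is inflow. This is the foliation hypothesis of \cite{GL}, and it implies global hyperbolicity.

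For compact spacelike hypersurfaces we write $\Hcal\prec\Hcal'$ if there is a region $S\subset M$ with piecewise smooth boundary $\del S=\Hcal\cup\Hcal'\cup\Bcal$, where $\Hcal$ is inflow, $\Hcal'$ is outflow and $\Bcal\subset\del M$. In \cite{GL}, $S$ is swept out by a deformation of $\Hcal$ into $\Hcal'$. Example~1 explains why its direction must be specified as we have done.

\subsection{Entropy solutions}

An \emph{entropy pair} $(U,\Omega)$ consists of a convex function $U$ with bounded derivative and the closed forms $\Omega(u)=\int_0^uU'(\xi)a(\xi)\,d\xi$. Kruzkov's entropy flux is $\Omegabf(u,v)=\sgn(u-v)(\omega(u)-\omega(v))$.

\begin{definition}[\cite{GL}]
Let $u_B\in L^\infty(\del M)$. A locally integrable Young measure $\nu$ on $M$ is an {\rm entropy measure-valued solution} with data $u_B$ if there is an integrable $n$-form $\gamma$ on $\del M$ such that, for all entropy pairs and all smooth $\psi\ge0$ on $M$, the following integrals exist and satisfy
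\begin{equation}\label{ent}
\int_M d\psi\wedge\la\nu,\Omega\ra\ \ge\ \int_{\del M}\psi\, b,
\qquad b:=i^*\Omega(u_B)+U'(u_B)\big(\gamma-i^*\omega(u_B)\big).
\end{equation}
A function $u$ is an {\rm entropy solution} if $\nu=\delta_u$ has this property.
\end{definition}

Adding a fixed closed form to $\Omega$ changes both sides of \eqref{ent} by the same amount. We may therefore make $\Omega$ vanish at any chosen value of $u$. Also, a bounded nondecreasing function is the pointwise limit of uniformly bounded smooth nondecreasing functions. Hence, for a bounded Young measure, \eqref{ent} for smooth $U$ implies \eqref{ent} for all $U$, with any choice of $U'$ at the kinks. From now on $U$ is smooth.

\begin{lemma}[Maximum principle]\label{max}
If $u_B$ takes its values in a compact interval $I$, then $\nu_x$ is supported in $I$ for almost every $x$.
\end{lemma}

\begin{proof}
Choose $U'=0$ on $I$ and $U'\neq0$ off $I$, and let $\Omega$ vanish on $I$. Then $b=0$, and $dt\wedge\Omega(u)>0$ for $u\notin I$. Take $\psi=T-t$ in \eqref{ent}.
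\end{proof}

%=====================================================================
\section{Well-posedness through smooth approximations}\label{sec:wp}

\subsection{Statement of the results}

\begin{theorem}[Well-posedness]\label{main}
For every $u_B\in L^\infty(\del M)$ there is a unique entropy solution $u$. It is bounded and has the following properties, in which $v$ denotes the solution with data $v_B$.
\begin{enumerate}
\item On every compact spacelike hypersurface $\Hcal$ it has a trace $u_\Hcal\in L^\infty(\Hcal)$. The trace equals $u$ on almost every leaf of any local spacelike foliation. If embeddings $\iota_m:\Hcal\to M$ with spacelike images $\Hcal^m$ converge in $C^1$ to the inclusion, then $u_{\Hcal^m}\circ\iota_m\to u_\Hcal$ in $L^1(\Hcal)$.
\item If $\Hcal\prec\Hcal'$, and $A_B$ is a bounded $n$-form on $\del M$ with $|i^*a(\xi)|\le A_B$ for all $\xi$, then
\begin{equation}\label{contr}
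\int_{\Hcal'}i^*\Omegabf(u_{\Hcal'},v_{\Hcal'})\le\int_\Hcal i^*\Omegabf(u_\Hcal,v_\Hcal)+\int_\Bcal|u_B-v_B|\,A_B .
\end{equation}
\item If $\Hcal\subset\del M$ is inflow, then $u_\Hcal=u_B$. In particular, for $\Hcal^m\to\Hcal$ as in part 1,
\[
\int_{\Hcal^m}i^*\Omegabf(u_{\Hcal^m},v_{\Hcal^m})\longrightarrow\int_\Hcal i^*\Omegabf(u_B,v_B).
\]
\end{enumerate}
\end{theorem}

Traces on non-compact hypersurfaces are obtained by restriction to compact pieces.

\begin{theorem}[Uniqueness of measure-valued solutions]\label{mv}
Every entropy measure-valued solution with data $u_B\in L^\infty(\del M)$ is of the form $\delta_u$, and $u$ is the only entropy solution with these data.
\end{theorem}

\subsection{Smoothing the distribution function}

Let $I$ be a compact interval containing the values of all the data considered, and put $\Ihat=I+[-1,1]$. The distribution function of a solution $\nu$ is $f(x,\xi)=\nu_x((\xi,\infty))$. By Lemma~\ref{max}, it equals $1$ to the left of $I$ and $0$ to the right. If $U'$ and $\Omega$ vanish near $-\infty$, then
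\begin{equation}\label{layer}
\la\nu,\Omega\ra=\int_\RR U'(\xi)\,f(\cdot,\xi)\,a(\xi)\,d\xi .
\end{equation}

\begin{lemma}[Smooth approximation]\label{smooth}
There are smooth functions $f_j:M\times\RR\to[0,1]$, nonincreasing in $\xi$ and equal to $f$ for $\xi\notin\Ihat$, such that $f_j-f\to0$ in $L^1(M\times\RR)$ and the following hold.
\begin{enumerate}
\item One has $df_j\wedge a=\del_\xi m_j+r_j$, where the smooth $(n+1)$-forms $m_j\ge0$ vanish for $\xi\notin\Ihat$, and $r_j\to0$ in $L^1(M\times\RR)$.
\item The restrictions of $f_j$ to $\del M\times\RR$ have a weak-$*$ limit $f^\del$, and almost everywhere on $\del M$
\begin{equation}\label{bc}
\int_c^\infty f^\del\,i^*a\,d\xi\ge0\quad\text{for all }c\ge u_B,\qquad
\int_{-\infty}^c(1-f^\del)\,i^*a\,d\xi\ge0\quad\text{for all }c\le u_B .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: one chart.} Take an oriented chart with values in the orthant $\Pi=[0,\infty)^{n+1}$. Identify $n$-forms with vector fields, so that $d\psi\wedge a=(a\cdot\nabla\psi)\,dx$ and $\operatorname{div}a=0$. Let $\rho_\eps$ and $\zeta_\eps$ be mollifiers supported in $(0,\eps)^{n+1}$ and $(-\eps,\eps)$, and let $Z_\eps(s)=\int_{-\infty}^s\zeta_\eps$. For $x$ in a compact part of the chart and small $\eps$, set
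\begin{align*}
f^\eps(x,\xi)&=\iint f(y,\eta)\,\rho_\eps(y-x)\,\zeta_\eps(\eta-\xi)\,dy\,d\eta,\\
m^\eps(x,\xi)&=\iint f(y,\eta)\,a(y,\eta)\cdot\nabla\rho_\eps(y-x)\,Z_\eps(\eta-\xi)\,dy\,d\eta .
\end{align*}
By \eqref{layer}, $m^\eps$ is the left side of \eqref{ent} for $\psi=\rho_\eps(\cdot-x)$ and $U'=Z_\eps(\cdot-\xi)$. This $\psi$ vanishes on $\del M$, even when $x\in\del M$, so $m^\eps\ge0$. If $\xi\notin\Ihat$, then $U$ is affine on $I$, and \eqref{ent} for the entropies $\pm u$ gives $m^\eps=0$. Differentiating, we find
\[
r^\eps:=a\cdot\nabla f^\eps-\del_\xi m^\eps
=\iint f(y,\eta)\,\big(a(y,\eta)-a(x,\xi)\big)\cdot\nabla\rho_\eps(y-x)\,\zeta_\eps(\eta-\xi)\,dy\,d\eta .
\]
The kernel multiplying $f$ has integral zero because $\operatorname{div}a=0$, so we may replace $f(y,\eta)$ by $f(y,\eta)-f(x,\xi)$. The kernel is $O(\eps^{-n-2})$ and is supported within $O(\eps)$ of $(x,\xi)$. Hence $r^\eps\to0$ in $L^1$, by the continuity of translations.

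\emph{Step 2: gluing.} Let $(\chi_l)$ be a finite partition of unity subordinate to such charts. For $\eps=\eps_j\to0$, put $f_j=\sum_l\chi_lf_l^\eps$ and $m_j=\sum_l\chi_lm_l^\eps\,dx_l$. Since $\sum_ld\chi_l=0$, part 1 holds with
\[
r_j=\sum_l\chi_lr_l^\eps\,dx_l+\sum_l(f_l^\eps-f)\,d\chi_l\wedge a .
\]
We pass to a subsequence for which $f^\del$ exists.

\emph{Step 3: the boundary.} Let $U'$ and $\Omega$ vanish on $(-\infty,c]$, and write $V=\la\nu,\Omega\ra$. In the $l$-th chart, put $\theta_\eps(y)=1-\int_\Pi\rho_\eps(y-x)\,dx$. This function lies in $[0,1]$, equals $1$ on $\del\Pi$, and vanishes at distance more than $\eps$ from $\del\Pi$. By the divergence theorem, $\nabla\theta_\eps(y)=\int_{\del\Pi}\rho_\eps(y-x)\,\mathbf n(x)\,dS(x)$, where $\mathbf n$ is the outer normal. For smooth $\psi\ge0$, test \eqref{ent} with $\chi_l\psi\theta_\eps$:
\begin{align*}
\int_{\del M}\chi_l\psi\,b
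&\le\int_{\del\Pi}\Big(\int(\chi_l\psi V)(y)\,\rho_\eps(y-x)\,dy\Big)\cdot\mathbf n(x)\,dS(x)+O(\eps)\\
&=\int_{\del M}\chi_l\psi\int_\RR U'f_l^\eps\,i^*a\,d\xi+O(\eps).
\end{align*}
The last step uses \eqref{layer} and the smoothness of $\chi_l$, $\psi$, $U'$ and $a$. Sum over $l$ and let $j\to\infty$. Since $\psi$ is arbitrary, $\int U'f^\del\,i^*a\,d\xi\ge b$ almost everywhere, and $b=0$ where $u_B\le c$. Now let $U'$ tend to $\one_{(c,\infty)}$. This gives the first inequality in \eqref{bc} for rational $c$, and then for all $c$ by continuity.

The second inequality is proved in the same way, with $U'$ and $\Omega$ vanishing on $[c,\infty)$. In that case $V=\int|U'|(1-f)\,a\,d\xi$.
\end{proof}

Consider now two solutions, with data $u_B,v_B$, distribution functions $f,g$ and approximations $f_j,g_k$. Define smooth $n$-forms on $M$ by
\[
W_{jk}=\int_\RR f_j\,(1-g_k)\,a\,d\xi .
\]

\begin{lemma}[Comparison]\label{comp}
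There are $(n+1)$-forms $R_{jk}\ge0$ such that
\begin{equation}\label{dW}
dW_{jk}\le R_{jk},\qquad\int_MR_{jk}\to0\quad\text{as }j,k\to\infty .
\end{equation}
Moreover, for every bounded measurable $\psi\ge0$ on $\del M$,
\begin{equation}\label{bW}
\lim_{k}\lim_{j}\int_{\del M}\psi\,i^*W_{jk}\ \ge\ -\int_{\del M}\psi\,(u_B-v_B)^+A_B .
\end{equation}
\end{lemma}

\begin{proof}
Write $dg_k\wedge a=\del_\xi m_k'+r_k'$. Using $da=0$ and integrating by parts in $\xi$, we get
\[
dW_{jk}=\int_\RR\Big(m_j\,\del_\xi g_k+m_k'\,\del_\xi f_j+(1-g_k)\,r_j-f_j\,r_k'\Big)d\xi
\le\int_\RR\big(|r_j|+|r_k'|\big)\,d\xi=:R_{jk}.
\]
The iterated limit in \eqref{bW} is $\int_{\del M}\psi\int f^\del(1-g^\del)\,i^*a\,d\xi$. We split the inner integral into three parts. The function $1-g^\del$ is nondecreasing with values in $[0,1]$, so it is an average of indicators of half-lines $(c,\infty)$. By the first inequality in \eqref{bc}, the part $\xi>u_B$ is therefore nonnegative. Likewise $f^\del$ is an average of indicators of half-lines $(-\infty,c)$. By the second inequality in \eqref{bc} for $g^\del$, the part $\xi<\min(u_B,v_B)$ is nonnegative. The remaining interval has length $(u_B-v_B)^+$, and there the integrand is at least $-A_B$.
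\end{proof}

\subsection{Uniqueness, traces, and contraction}

\begin{proof}[Proof of Theorem \ref{mv}]
Let $u_B=v_B$. Apply Stokes' formula on $M$ to $(T-t)W_{jk}$, and let $j\to\infty$ and then $k\to\infty$. Lemma~\ref{comp} gives
\[
\int_M\int_\RR f(1-g)\,dt\wedge a\,d\xi\le0,
\]
so $f(1-g)=0$ almost everywhere. Taking $g=f$ shows that $f$ has values in $\{0,1\}$, that is, $\nu=\delta_u$. For two entropy solutions $u,v$ we obtain $u\le v$, and by symmetry $u=v$.
\end{proof}

\begin{proof}[Proof of parts 1--3 of Theorem \ref{main}]
Let $u$ be an entropy solution, so that $f=\one_{u>\xi}$. Let $\Sigma$ be the set of non-corner points of $\del M$ at which $i^*a(\xi)<0$ for all $\xi\in\Ihat$. On $\Sigma$, the inequalities \eqref{bc} with $c=u_B$ force $f^\del=\one_{u_B>\xi}$. Functions with values in $[0,1]$ that converge weakly to an indicator converge strongly. Hence
\begin{equation}\label{inflow}
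f_j-\one_{u_B>\xi}\to0\quad\text{in }L^1(\Sigma\times\RR).
\end{equation}
It follows that $E_{jk}:=\int f_j(1-f_k)\,d\xi$ tends to $0$ in $L^1(M)$ and in $L^1(\Sigma)$ as $j,k\to\infty$.

\emph{Traces.} Let $\Hcal$ be spacelike and $p\in\Hcal\setminus\del\Hcal$. If $p\in\del M$, the inclusion $\Hcal\subset M$ implies that $p$ is not a corner and that $\Hcal$ is tangent to $\del M$ at $p$. In all cases there is thus a small coordinate box around $p$, with coordinates $(x^0,x')$, in which
\begin{itemize}
\item $M$ is the whole box or one of the halves $\{\pm x^0\ge0\}$;
\item for some $\lambda>0$, the field $a=(a^0,a')$ satisfies $a^0-\lambda|a'|\ge\lambda$ for $\xi\in\Ihat$;
\item $\Hcal$ is a graph $x^0=\sigma(x')$ of slope less than $\lambda$.
\end{itemize}
Fix a cutoff $0\le\psi\le1$ supported in the box and equal to $1$ near $p$. Consider any graph $x^0=\sigma(x')$ in $M$ with $|\nabla\sigma|\le\lambda$. Take $g_k=f_k$, and integrate $d(\psi W_{jk})\le d\psi\wedge W_{jk}+R_{jk}$ over the part of the box in $M$ below the graph. Apart from the graph, the only boundary term comes from $\{x^0=0\}$ in the case $M=\{x^0\ge0\}$, and this face lies in $\Sigma$. We obtain
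\begin{equation}\label{cauchy}
\lambda\int(\psi E_{jk})(\sigma(x'),x')\,dx'\le C\|E_{jk}\|_{L^1(M)}+C\|E_{jk}\|_{L^1(\Sigma)}+\int_MR_{jk}.
\end{equation}
The right side tends to $0$ and does not depend on $\sigma$.

Since $\int|f_j-f_k|\,d\xi\le E_{jk}+E_{kj}$, the sequence $f_j|_\Hcal$ is Cauchy in $L^1$ near every such $p$. Being bounded, it converges in $L^1(\Hcal\times\Ihat)$. The limit is nonincreasing in $\xi$, and by \eqref{cauchy} with $j=k$ it has values in $\{0,1\}$. It is therefore of the form $\one_{u_\Hcal>\xi}$, and this defines $u_\Hcal$.

Since $f_j-f\to0$ in $L^1(M\times\RR)$, Fubini's theorem shows that the trace equals $u$ on almost every leaf of a foliation. Next let $\iota_m$ be as in part 1. For large $m$, the hypersurfaces $\Hcal^m$ are graphs of the above kind near $p$, and the Jacobians of $\iota_m$ are bounded below. By \eqref{cauchy}, $f_j\circ\iota_m$ converges in $L^1$ near $p$ as $j\to\infty$, uniformly in $m$. For fixed $j$, we have $f_j\circ\iota_m\to f_j|_\Hcal$ by continuity. Exchanging the limits gives $u_{\Hcal^m}\circ\iota_m\to u_\Hcal$ in $L^1$ near $p$, hence in $L^1(\Hcal)$ by boundedness. We used the spacelike condition only for $\xi\in\Ihat$, where it is an open condition. So these two properties determine $u_\Hcal$ from $u$, whatever the choice of $f_j$.

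This proves part 1, and part 3 follows from \eqref{inflow}.

\emph{Contraction.} Let $g_k$ approximate $\one_{v>\xi}$, and integrate \eqref{dW} over the region $S$ between $\Hcal$ and $\Hcal'$:
\[
\int_{\Hcal'}i^*W_{jk}\le\int_\Hcal i^*W_{jk}-\int_\Bcal i^*W_{jk}+\int_MR_{jk}.
\]
On $\Hcal$, the forms $i^*W_{jk}$ converge in $L^1$ to $\one_{u_\Hcal>v_\Hcal}\,i^*\Omegabf(u_\Hcal,v_\Hcal)$, and similarly on $\Hcal'$. On $\Bcal$ we use \eqref{bW} with $\psi=\one_\Bcal$. Adding the inequality with $u$ and $v$ exchanged gives \eqref{contr}.
\end{proof}

%=====================================================================
\section{Finite volume scheme and local dissipation}\label{sec:fv}

\subsection{Triangulations and total fluxes}

We recall the scheme of \cite{GL}, with all the faces of a cell oriented outward. Fix times $0=t_0<\dots<t_J=T$. A triangulation divides $M$ into finitely many cells $K$, each lying between two consecutive slices $\Hcal_{t_j}$. The set $\del K$ of faces of $K$ consists of a bottom face $e_K^-$ and a top face $e_K^+$, contained in these slices, and a set $\del^0K$ of vertical faces. A face either lies in $\del M$ or is shared by two cells. In the second case it is vertical for both, or it is the top of one and the bottom of the other. For $e\in\del K$ put
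\[
q_{K,e}(c)=\int_ei^*\omega(c),\qquad q^\Omega_{K,e}(c)=\int_ei^*\Omega(c),\qquad q_K=q_{K,e_K^+}.
\]
Then $q_K'>0$, and by Stokes' formula $\sum_{e\in\del K}q_{K,e}=\sum_{e\in\del K}q^\Omega_{K,e}=0$.

Let $I$ be the smallest closed interval containing the essential range of $u_B$. Each vertical face carries a Lipschitz numerical flux $Q_{K,e}(u,v)$, defined at least on $I^2$. It is nondecreasing in $u$ and nonincreasing in $v$, and it satisfies
\[
Q_{K,e}(c,c)=q_{K,e}(c),\qquad Q_{K,e}(u,v)=-Q_{K',e}(v,u)\quad\text{if $K'$ shares $e$ with $K$.}
\]
The number $L_e=\sup_{I^2}(\del_uQ_{K,e}-\del_vQ_{K,e})$ is the Lipschitz constant of $Q_{K,e}$ for the maximum norm, and it is the same from both sides of $e$. The CFL condition is
\begin{equation}\label{CFL}
2\sum_{e\in\del^0K}L_e\le\min_Iq_K'\qquad\text{for every }K .
\end{equation}

Fix a positive $n$-form $\alpha_B$ on $\del M$. For a face $e\subset\del M$, let $u_e$ be the $\alpha_B$-average of $u_B$ over $e$. The unknowns are a value $u_K$ in each cell and a value $u_K^+$ on its top face. We set $u_K=u_{e_K^-}$ if $e_K^-\subset\Hcal_0$, and $u_K=u_{K'}^+$ if $e_K^-=e_{K'}^+$. Let $u_{K,e}$ be the state across $e$: the value in the neighbouring cell, or $u_e$ if $e\subset\del M$. The scheme determines $u_K^+$ from
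\begin{equation}\label{scheme}
\sum_{e\in\del K}F_{K,e}=0,\qquad
F_{K,e}:=\begin{cases}
Q_{K,e}(u_K,u_{K,e}),&e\in\del^0K,\\
q_{K,e}(u_K),&e=e_K^-,\\
q_{K,e}(u_K^+),&e=e_K^+.
\end{cases}
\end{equation}
On every shared face, $F_{K,e}=-F_{K',e}$. The differences $\delta_{K,e}:=F_{K,e}-q_{K,e}(u_K)$ satisfy
\begin{equation}\label{delta}
\sum_{e\in\del K}\delta_{K,e}=0,\qquad\delta_{K,e_K^-}=0 .
\end{equation}

We write $[c,c']$ for the segment between $c$ and $c'$, in either order. On a vertical face, monotonicity implies
\begin{equation}\label{E}
(u_K-u_{K,e})\big(F_{K,e}-q_{K,e}(c)\big)\ge0,\qquad c\in[u_K,u_{K,e}].
\end{equation}
Since also $|\delta_{K,e}|\le L_e|u_K-u_{K,e}|$, we can write
\begin{equation}\label{w}
\delta_{K,e}=2L_e(u_K-w_{K,e})\qquad\text{with}\qquad w_{K,e}\in\big[u_K,\tfrac12(u_K+u_{K,e})\big].
\end{equation}

\subsection{Dissipation along the faces}

Given an entropy pair, we attach to every face $e\in\del K$ the discrete analogue of the form $b$ in \eqref{ent},
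\[
G_{K,e}(c)=q^\Omega_{K,e}(c)+U'(c)\big(F_{K,e}-q_{K,e}(c)\big),
\]
and the dissipation
\[
D_e=G_{K,e}(u_K)-G_{K,e}(u_{K,e})=\int_{u_{K,e}}^{u_K}U''(c)\big(F_{K,e}-q_{K,e}(c)\big)\,dc .
\]
On a shared face $G_{K',e}=-G_{K,e}$, so $D_e$ is the same from both sides. Vertical faces dissipate entropy, while top faces may create it. The next lemma shows that the dissipation prevails.

\begin{lemma}[Stability and dissipation]\label{diss}
Under \eqref{CFL}, the scheme has a unique solution with values in $I$. Suppose that $U''\ge\kappa\ge0$ on $I$. Let numbers $\psi_e\ge0$ be attached to the faces, with $\psi_e\ge\psi_{e_K^+}$ whenever $e\in\del^0K$. Then
\begin{equation}\label{dissineq}
\sum_e\psi_eD_e\ \ge\ \frac\kappa2\sum_K\psi_{e_K^+}\sum_{e\in\del^0K}L_e\,|u_K-w_{K,e}|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the values entering the cell $K$ lie in $I$. By \eqref{delta}, the scheme reads $q_K(u_K^+)=P$, where $P=q_K(u_K)-\sum_{e\in\del^0K}\delta_{K,e}$. By \eqref{CFL} and \eqref{w},
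\begin{equation}\label{cell}
P-q_K(c)\le\sum_{e\in\del^0K}2L_e\,(w_{K,e}-c)\qquad\text{for }c\in I,\ c\ge u_K,
\end{equation}
and the reverse inequality holds for $c\le u_K$. Taking for $c$ the endpoints of $I$ gives $P\in q_K(I)$. This proves the first claim, by induction in time.

On the top face, $G_{K,e_K^+}'=U''(P-q_K)$, so $G_{K,e_K^+}$ is largest at $u_K^+$. Using \eqref{cell} and its reverse, we get
\[
-D_{e_K^+}\le\int_{[u_K,u_K^+]}U''\,|P-q_K|\,dc\le\sum_{e\in\del^0K}\int_{[u_K,w_{K,e}]}U''(c)\,2L_e|w_{K,e}-c|\,dc .
\]
On a vertical face, $q_{K,e}$ is $L_e$-Lipschitz. Hence, for $c\in[u_K,w_{K,e}]$,
\[
|F_{K,e}-q_{K,e}(c)|\ge|\delta_{K,e}|-L_e|c-u_K|=2L_e|w_{K,e}-c|+L_e|c-u_K| .
\]
With $D_{K,e}:=\int_{[u_K,w_{K,e}]}U''\,|F_{K,e}-q_{K,e}|\,dc$, the last two displays give
\begin{equation}\label{percell}
D_{e_K^+}+\sum_{e\in\del^0K}D_{K,e}\ge\frac\kappa2\sum_{e\in\del^0K}L_e|u_K-w_{K,e}|^2 .
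\end{equation}
By \eqref{E}, a vertical face has $D_e=\int_{[u_K,u_{K,e}]}U''\,|F_{K,e}-q_{K,e}|\,dc$. By \eqref{w}, each adjacent cell uses only its own half of this segment. Thus $D_e$ is at least the sum of $D_{K,e}$ over the adjacent cells. Finally, $D_e=0$ for $e\subset\Hcal_0$, and every other non-vertical face is the top of exactly one cell. Multiply \eqref{percell} by $\psi_{e_K^+}$ and sum over $K$.
\end{proof}

%=====================================================================
\section{Global estimates and convergence}\label{sec:conv}

\subsection{Global entropy inequalities}

We consider a family of triangulations and numerical fluxes, indexed by $h\to0$ and satisfying \eqref{CFL}. Each vertical face carries a positive $n$-form $\alpha_e$, of total mass $|e|$; in \cite{GL} this is the area element in a chart. With $C$ independent of $h$, we assume
\begin{gather}
\operatorname{diam}K\le Ch,\qquad J\le C/h,\qquad\sum_{e\text{ vertical}}|e|\le C/h,\label{T1}\\
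\int_e\Big|i^*\Omega(c)-\frac{q^\Omega_{K,e}(c)}{|e|}\,\alpha_e\Big|=o(1)\,|e|\qquad\text{for vertical $e$ and $c\in I$},\label{T2}\\
|Q_{K,e}(u,v)|\le C\int_e\alpha_B\qquad\text{for $e\subset\del^0M$ and $u,v\in I$}.\label{T3}
\end{gather}
Condition \eqref{T2} is required for each smooth entropy, uniformly in $e$ and $c$.

\begin{remark}\label{rem:mesh}
{\rm
The first two bounds in \eqref{T1} and the flatness condition \eqref{T2} are hypotheses of \cite{GL}. There the number of vertical faces is $O(h^{-n-1})$. The bound $|e|\le Ch^n$ is listed only for boundary faces, but it is used for all vertical faces in the estimate of $B^h$ in \cite[Lemma 5.5]{GL}. Together these give the third bound in \eqref{T1}. Condition \eqref{T3} is what allows $\gamma$ to be defined as a weak-$*$ limit in \cite[Lemma 5.7]{GL}. Under the hypotheses listed in \cite{GL}, both are automatic when the vertical faces have area comparable to $h^n$.

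We do not need the lower bound on the size of the cells, the bound on their number of faces, or the condition of \cite{GL} that restricts how the triangulation changes in time.
}
\end{remark}

Define $u^h=u_K$ on each cell $K$. On each face $e\subset\del M$, define $u_B^h=u_e$ and $\gamma^h=F_{K,e}\,\alpha_B/\int_e\alpha_B$. The forms $\gamma^h$ are uniformly bounded: on $\del^0M$ by \eqref{T3}, and on $\Hcal_0\cup\Hcal_T$ by the definition of $F_{K,e}$. Let $b^h$ be the form $b$ of \eqref{ent} built from $u_B^h$ and $\gamma^h$, so that $\int_eb^h=G_{K,e}(u_e)$. Grouping the terms by faces, we have for arbitrary numbers $\psi_e$
\begin{equation}\label{identity}
\sum_K\sum_{e\in\del K}\psi_e\,G_{K,e}(u_K)=\sum_e\psi_eD_e+\sum_{e\subset\del M}\psi_e\int_eb^h .
\end{equation}

\begin{lemma}[Weak BV estimate]\label{wbv}
One has $\sum_K\sum_{e\in\del K}|\delta_{K,e}|\le Ch^{-1/2}$.
\end{lemma}

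\begin{proof}
Take $U(u)=u^2/2$ on $I$ and $\psi_e=1$. Since $G_{K,e}(u_K)=q^\Omega_{K,e}(u_K)+U'(u_K)\delta_{K,e}$, the left side of \eqref{identity} vanishes by Stokes' formula and \eqref{delta}. The last term is bounded. Lemma~\ref{diss} then gives $\sum_K\sum_{e\in\del^0K}L_e|u_K-w_{K,e}|^2\le C$. For any $c\in I$, condition \eqref{CFL} gives
\[
2\sum_K\sum_{e\in\del^0K}L_e\le\sum_Kq_K'(c)=\sum_{j=1}^J\int_{\Hcal_{t_j}}i^*a(c)\le C/h .
\]
The bound for the vertical faces follows from \eqref{w} and the Cauchy--Schwarz inequality. The other faces are controlled by \eqref{delta}.
\end{proof}

\begin{lemma}[Approximate entropy inequality]\label{approx}
For every entropy pair and every smooth $\psi\ge0$ on $M$,
\[
\int_Md\psi\wedge\Omega(u^h)\ge\int_{\del M}\psi\,b^h-o(1).
\]
\end{lemma}

\begin{proof}
Let $\psi_K$ be the minimum of $\psi$ on the closure of $K$. Put $\psi_e=\psi_K$ if $e=e_K^+$ or $e=e_K^-\subset\Hcal_0$. On a vertical face, let $\psi_e$ be the $\alpha_e$-average of $\psi$. These numbers satisfy the hypothesis of Lemma~\ref{diss}, and $|\psi-\psi_e|\le Ch$ on the cells adjacent to $e$. Stokes' formula in each cell and \eqref{delta} give
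\[
\int_Md\psi\wedge\Omega(u^h)=\sum_{K,e}\psi_eG_{K,e}(u_K)-\sum_{K,e}(\psi_e-\psi_K)\,U'(u_K)\,\delta_{K,e}+\sum_{K,e}\int_e(\psi-\psi_e)\,i^*\Omega(u_K),
\]
where the sums run over all $K$ and all $e\in\del K$. By \eqref{identity} and Lemma~\ref{diss} with $\kappa=0$, the first sum is at least $\int_{\del M}\psi\,b^h-Ch$. By Lemma~\ref{wbv}, the second is $O(h^{1/2})$.

It remains to bound the third sum. On a vertical face, $\psi-\psi_e$ has $\alpha_e$-average zero. By \eqref{T2} and \eqref{T1}, these faces contribute $o(1)\,h\sum_e|e|=o(1)$. The faces in $\Hcal_0\cup\Hcal_T$ contribute $O(h)$. A shared face $e=e_K^+$ occurs twice, with opposite orientations. Since $i^*a>0$ on it, its contribution is
\[
\Big|\int_e(\psi-\psi_e)\,i^*\big(\Omega(u_K)-\Omega(u_K^+)\big)\Big|\le Ch\,|q_K(u_K)-q_K(u_K^+)|=Ch\,|\delta_{K,e}| .
\]
By Lemma~\ref{wbv}, these terms sum to $O(h^{1/2})$.
\end{proof}

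\subsection{Convergence and existence}

\begin{theorem}[Convergence of the finite volume method]\label{conv}
Let $u_B\in L^\infty(\del M)$, and assume \eqref{CFL} and \eqref{T1}--\eqref{T3}. Then $u^h$ converges in $L^p(M)$, for every $1\le p<\infty$, to the unique entropy solution with data $u_B$.
\end{theorem}

\begin{proof}
The functions $u^h$ take their values in $I$. By the Young measure theorem (see \cite{DiPerna}), every sequence $h\to0$ has a subsequence and a Young measure $\nu$ such that $\Phi(x,u^h)\rightharpoonup\la\nu_x,\Phi(x,\cdot)\ra$ weakly-$*$ for all continuous $\Phi$. We may also assume that $\gamma^h\rightharpoonup\gamma$ weakly-$*$.

Averaging over the faces is a contraction of $L^1(\del M,\alpha_B)$, and it converges to the identity on continuous functions. Hence $u_B^h\to u_B$ in $L^1$, and so $b^h\rightharpoonup b$. Lemma~\ref{approx} now yields \eqref{ent}. By Theorem~\ref{mv}, $\nu=\delta_u$, where $u$ is the unique entropy solution. Taking $\Phi(x,c)=c$ and $\Phi(x,c)=c^2$ gives convergence in $L^2$, hence in every $L^p$ with $p<\infty$. The limit does not depend on the subsequence.
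\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Only existence remains, and it suffices to exhibit one family satisfying the hypotheses of Theorem~\ref{conv}. The manifold $N$ has a finite triangulation whose closed simplices are smoothly embedded \cite[Theorem 10.6]{Munkres}. Order its vertices, and parametrize each $n$-simplex accordingly by $\{0\le y_1\le\dots\le y_n\le1\}$. For $h=1/k$, cut along the hyperplanes $ky_i\in\mathbb Z$ and $k(y_i-y_l)\in\mathbb Z$. This standard subdivision produces $k^n$ congruent simplices and is compatible across common faces. As cells we take the products of these simplices with $J=\Lambda k$ equal time intervals, where $\Lambda$ is a fixed integer.

Let $\alpha_e$ be the Euclidean area in the coordinates $(t,y)$ of an adjacent cell. Then $|e|\le Ch^n/\Lambda$ and $q_K'\ge h^n/C$ on $I$, with $C$ independent of $\Lambda$, and \eqref{T1} holds. The faces are flat in finitely many fixed coordinate systems, so \eqref{T2} holds with $O(h)$ in place of $o(1)$. We use the Lax--Friedrichs flux
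\[
Q_{K,e}(u,v)=\tfrac12\big(q_{K,e}(u)+q_{K,e}(v)\big)+\tfrac12(u-v)\max_I|q_{K,e}'| .
\]
On $I^2$ it is monotone and satisfies $|Q_{K,e}|+L_e\le C|e|$. This gives \eqref{T3}, and also \eqref{CFL} once $\Lambda$ is large.
\end{proof}

%=====================================================================
\section*{Appendix}

The following examples show that the three points made explicit above cannot be omitted. They are not used in the proofs.

\paragraph{Example 1 (direction of time).}
In \cite{GL}, the deformation from $\Hcal$ to $\Hcal'$ is only asked to be positive for an observer, that is, a $1$-form $\vartheta$ with $\vartheta\wedge a>0$. On $M=[0,1]\times(\RR/2\mathbb Z)\times[0,1]$, with coordinates $(t,x,y)$, consider $\del_tu+\del_x\varphi(u)=0$, where $\varphi(u)=u^2/2$ on $[-1,1]$ and $|\varphi'|\le2$. The form $\vartheta=dt+dx/4$ is an observer. It is positive along the deformation $s\mapsto(1-s,x+8s,y)$, which leads from $\Hcal_1$ back to $\Hcal_0$. But for the solutions $u=x/(1+t)$, $|x|<1$, and $v=0$, the $L^1$ distance is $1$ on $\Hcal_0$ and $1/2$ on $\Hcal_1$, and $A_B$ may be taken zero on $\del^0M$. So \eqref{contr} fails in this direction.

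\paragraph{Example 2 (boundary fluxes).}
Consider $\del_tu+\del_xu=0$ on $[0,1]^2$, with the upwind flux on rectangles of width $h$ and height $\tau=h/8$. Let $u_B$ be the indicator of an open dense subset $O$ of the side $\{x=0\}$, of measure $1/2$. Split each face on this side into three, the middle one lying in $O$, and add $\tau(u-v)$ to the flux of the middle one. Of our hypotheses only \eqref{T3} can fail. In the first column of cells, $u_K^+\ge\frac34u_K+\frac18\ge\frac18$. Hence every limit of $u^h$ is at least $1/8$ in $\{x<t\}$, whereas the entropy solution vanishes on a subset of positive measure of this triangle.

\paragraph{Example 3 (area of the faces).}
Consider $\del_tu+\del_xu=0$ on $[0,1]^2\times(\RR/\mathbb Z)$, with $u_B=x-t$. Start from a square grid in $(x,y)$. Keeping the vertices fixed, bend the sides parallel to the $x$-axis so that the cells of alternate rows have areas $3h^2/2$ and $h^2/2$. The total flux through a bent face is zero. Take $Q=0$ there and the upwind flux elsewhere. The rows then decouple and transport at speeds $2/3$ and $2$, so $u^h$ does not converge strongly.

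Now corrugate a part $\{y=\text{const}\}$ of each bent face by adding $h\chi\sin((x-t)/h^2)$ to $y$, where $\chi$ is a small cutoff at scale $h$. By Stokes' formula the scheme is unchanged. One still has $\int_e|i^*\Omega|=O(h^2)$, but now $|e|\ge h/C$. Hence \eqref{T2} holds, and only the last bound in \eqref{T1} fails.

%=====================================================================
\end{document}
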